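\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\lm{{\lambda/\mu}}
\newcommand\ff{\bar f}
\newcommand\LL{\mathbf{L}}
\newcommand\tr{\operatorname{tr}}
\newcommand\SSYT{\operatorname{SSYT}}

\title{Product formulas for skew tableaux with conic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Yoo found a closed formula for the number of standard Young tableaux of
shape $\lambda/\mu$ when $\lambda$ has two part sizes and $\mu$ is a rectangle
with two extra cells. We extend their theorem in both $\lambda$ and $\mu$. The
boundary of $\lambda$ may follow an Askey--Wilson lattice, so that its rows and
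columns may grow linearly, quadratically or exponentially, and the two cells may
be replaced by two arbitrary partitions. The number of terms in our formula
depends only on these two partitions. When both are empty we get a product
formula for an eight-parameter family of skew shapes, which contains the
six-parameter family of Morales, Pak and Panova. We also characterize this
family, and we extend the formulas of Kim and Yoo for shifted shapes and for the
trace generating function.
\end{abstract}

\maketitle

\section{Introduction}

Frame, Robinson and Thrall \cite{FRT} showed that a partition $\lambda$ has
\[
f^\lambda=\frac{|\lambda|!}{H_\lambda},\qquad
H_\lambda=\prod_{(i,j)\in\lambda}h_\lambda(i,j),
\]
standard Young tableaux, where $h_\lambda(i,j)=\lambda_i+\lambda'_j-i-j+1$. For a
skew shape, Okounkov and Olshanski \cite{OO} and Naruse \cite{Naruse} expressed
the corresponding number $f^{\lm}$ as a sum, which usually has very many terms.
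Closed formulas are known only for special families. It will be convenient to
write $\ff^{\lm}=f^{\lm}/|\lm|!$.

For $p,r,m\ge1$ and $b,d\ge0$, let $\LL(p,r,b,d,m)$ be the partition $\lambda$
with $\lambda_{p+1}\le r$ and
\[
\lambda_i=r+b+(m-1)(p-i)\quad(1\le i\le p),\qquad
\lambda'_j=p+d+(m-1)(r-j)\quad(1\le j\le r).
\]
Morales, Pak and Panova \cite{MPP3} proved a product formula for the shapes
$\LL(n+a,n+c,b,d,m)/(c^a)$. This six-parameter family contains those of DeWitt
\cite{DeWitt} (see also \cite{KS}) and of Kim and Oh \cite{KO}, and we know of no
larger family of connected skew shapes with a product formula in the literature.
Kim and Yoo settled a conjecture of Krattenthaler, Morales, Pak and Panova by
adding two cells to the rectangle $(c^a)$ in the case $m=1$. Throughout the paper
we put $A=a+c$ and $B=b+d$.

\begin{thm}[{\cite[Theorem~3.1]{KY}}]\label{thm:KY}
Let $\lambda=((n+b+c)^{n+a},(n+c)^d)$, $\mu=(c+1,c^{a-1},1)$ and $N=n(n+A+B)$. Then
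\[
\ff^{\lm}=\ff^{\lambda/(c^a)}\cdot ac\left(bd+\frac{N(N+AB)}{A^2-1}\right),
\]
where, with $\Phi(k)=1!\,2!\cdots(k-1)!$, the first factor is the Kim--Oh product
\begin{equation}\label{eq:KO}
\ff^{\lambda/(c^a)}=
\frac{\Phi(n)\Phi(a)\Phi(b)\Phi(c)\Phi(d)\Phi(n+A)\Phi(n+B)\Phi(n+A+B)}
{\Phi(A)\Phi(B)\Phi(n+a+b)\Phi(n+c+d)\Phi(2n+A+B)}.
\end{equation}
\end{thm}

We extend Theorem~\ref{thm:KY} to every inner shape and to a class of outer
shapes larger than $\LL(p,r,b,d,m)$. A \emph{pivot} of $\lambda$ is a pair
$(p,r)$ of positive integers with $\lambda_p\ge r\ge\lambda_{p+1}$. The
\emph{coordinates} of $\lambda$ with respect to this pivot are
\[
x_i=\lambda_i-i+1+p-r\quad(1\le i\le p),\qquad
y_j=j-\lambda'_j+p-r\quad(1\le j\le r).
\]
They satisfy $x_1>\dots>x_p>0\ge y_r>\dots>y_1$ and $h_\lambda(i,j)=x_i-y_j$. Any
integers satisfying these inequalities are the coordinates of a unique partition.

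Fix a nonzero complex number $\theta$ which either equals $1$ or is not a root of
unity, and let
\[
t=\theta^2+\theta^{-2},\qquad [k]=\frac{\theta^k-\theta^{-k}}{\theta-\theta^{-1}},
\]
with $[k]=k$ if $\theta=1$. Thus $[k]\ne0$ for $k\neq0$, and every real $t\ge2$ is
allowed.

\begin{defn}
Two sequences $(x_i)_{i\in\mathbb Z}$ and $(y_j)_{j\in\mathbb Z}$ of complex
numbers form a \emph{conic pair} if, for some $\gamma$, both satisfy the recurrence
\begin{equation}\label{eq:rec}
v_{k+1}=tv_k-v_{k-1}+\gamma,
\end{equation}
and $Q(x_1,x_2)=Q(y_1,y_2)$, where $Q(u,v)=u^2+v^2-tuv-\gamma(u+v)$. A partition
with a pivot is \emph{conic} if its coordinates extend to a conic pair. We always
fix such an extension.
\end{defn}

Since $Q(u,v)-Q(u',v)=(u-u')(u+u'-tv-\gamma)$, the value $Q(v_k,v_{k+1})$ is
constant along a solution of \eqref{eq:rec}. For $p,r\ge2$ the same identity shows
that $\lambda$ is conic exactly when all the points $(x_i,x_{i+1})$ and
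$(y_j,y_{j+1})$ lie on one curve $Q=\text{constant}$. This is the usual
description of the lattices of Askey--Wilson polynomials, see \cite{Magnus}.

The partition $\LL(p,r,b,d,m)$ is conic with $\theta=1$ and $\gamma=0$, because
\begin{equation}\label{eq:linear}
x_i=b+1+m(p-i),\qquad y_j=-d-m(r-j).
\end{equation}
Here the conic degenerates to two parallel lines. For curved examples, take
integers $v_1<v_2<\cdots$ satisfying \eqref{eq:rec} and put $x_i=v_{M-i}-e$ and
$y_j=v_j-e$, where $v_r\le e<v_{M-p}$. One can use the squares or the triangular
numbers ($t=2$), the powers of two ($t=5/2$), or the Fibonacci numbers
$1,2,5,13,34,\dots$ ($t=3$). Figure~\ref{fig:ex} shows a small example.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.55]
\fill[gray!30] (0,0) rectangle (2,-1);
\fill[gray!30] (0,-1) rectangle (1,-2);
\foreach \row/\len in {1/10,2/6,3/3,4/3,5/3,6/2}
  {\foreach \col in {1,...,\len} {\draw (\col-1,-\row) rectangle (\col,1-\row);}}
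\draw[very thick] (0,0) rectangle (3,-3);
\foreach \row/\col/\hk in {1/1/15,1/2/14,1/3/12,2/1/10,2/2/9,2/3/7,3/1/6,3/2/5,3/3/3}
  {\node at (\col-.5,.5-\row) {\small $\hk$};}
\end{tikzpicture}
\caption{The partition $(10,6,3,3,3,2)$ with pivot $(3,3)$ has $x=(10,5,1)$ and
$y=(-5,-4,-2)$. Its conic is $(u-v)^2-(u+v)=10$. The numbers are hook lengths, and
$\mu=(2,1)$ is shaded.}
\label{fig:ex}
\end{figure}

For a partition $\nu$ let $\hat\nu_i=\nu_i-i+p-r$. Given $\mu\subseteq\lambda$, let
$a$ be the number of indices $i$ with $\hat\mu_i\ge0$, and define $n,c\ge0$ by
$p=n+a$ and $r=n+c$. Then
\begin{equation}\label{eq:mu}
\mu=(c+\alpha_1,\dots,c+\alpha_a,\beta'_1,\beta'_2,\dots)
\end{equation}
for unique partitions $\alpha$ and $\beta$ with $\ell(\alpha)\le a$ and
$\ell(\beta)\le c$. In Theorem~\ref{thm:KY} we have $\alpha=\beta=(1)$. For a conic
pair we define
\begin{equation}\label{eq:W}
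E_k=\frac1{[p]}\sum_{i=1}^p(x_i-y_{i+k}),\qquad
W_\nu=\prod_{(i,j)\in\nu}\frac{[p+j-i]}{[h_\nu(i,j)]}\,E_{j-i}.
\end{equation}
For a sequence $z=(z_k)_{k\in\mathbb Z}$, define $(u|z)^k$ for all $k\in\mathbb Z$
by $(u|z)^0=1$ and $(u|z)^k=(u-z_k)(u|z)^{k-1}$. Write $\langle F\rangle$ for the
coefficient of $u^{-1}$ in the expansion of a rational function $F(u)$ at
infinity. For two sequences $z$ and $w$, put
\[
C_{k,l}=\left\langle\frac{(u|z)^k}{(u|w)^{l+1}}\right\rangle,\qquad
K_{\mu\nu}(z,w)=\det\bigl(C_{\hat\mu_i,\hat\nu_j}\bigr)_{i,j=1}^{\ell(\lambda)}.
\]
Our main result, proved in Section~\ref{sec:main}, is the following.

\begin{thm}\label{thm:main}
Let $\lambda$ be conic with pivot $(p,r)$, and let $z_k=k$ and $w_k=y_{r+k}$. For
every $\mu\subseteq\lambda$, written as in \eqref{eq:mu},
\[
f^{\lm}=\frac{|\lm|!}{H_\lambda}\sum_{(c^a)\subseteq\nu\subseteq\mu}K_{\mu\nu}(z,w)\,W_\nu .
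\]
The sum has one term for each pair of partitions $\sigma\subseteq\alpha$,
$\tau\subseteq\beta$, and each $K_{\mu\nu}$ is a product of two determinants of
orders $\ell(\alpha)$ and $\beta_1$.
\end{thm}

In particular, neither the number of terms nor the orders of the determinants grow
with $\lambda$, $a$ or $c$. The cases $\alpha=\beta=\emptyset$ and
$\alpha=\beta=(1)$ give closed formulas.

\begin{thm}\label{thm:closed}
Let $a,c\ge1$ and $n\ge0$, and let $\lambda$ be conic with pivot $(p,r)=(n+a,n+c)$. Then
\begin{equation}\label{eq:product}
\ff^{\lambda/(c^a)}=\frac1{H_\lambda}\prod_{i=1}^a\prod_{j=1}^c
\left(\frac{[n+i+j-1]}{[i+j-1]}\cdot\frac1{[n+1]}\sum_{k=0}^nh_\lambda(i+k,j+k)\right).
\end{equation}
If $\mu=(c+1,c^{a-1},1)$ is contained in $\lambda$, then
\begin{equation}\label{eq:two}
\ff^{\lm}=\ff^{\lambda/(c^a)}\left((R_1+K_1)(R_2+K_2)+\frac{R_1R_2}{[A-1][A+1]}\right),
\end{equation}
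where $K_1=\sum_{k=1}^a(y_{r+k}-k)$, $K_2=-\sum_{k=0}^{c-1}(y_{r-k}+k)$ and
\begin{equation}\label{eq:R}
R_1=\frac{[a][n+A]}{[A]}E_c,\qquad R_2=\frac{[c][n]}{[A]}E_{-a}.
\end{equation}
\end{thm}

A conic pair is given by $t,\gamma,x_1,x_2,y_1,y_2$ subject to one equation.
Together with $n,a,c$ this makes eight parameters, against six in \cite{MPP3} and
five in Theorem~\ref{thm:KY}. In the linear case \eqref{eq:linear}, the mean of
the hook lengths in \eqref{eq:product} is $h_\lambda(i+n,j)$, and we recover the
formula of Morales, Pak and Panova. For the partition in Figure~\ref{fig:ex},
\eqref{eq:product} gives
$H_\lambda\ff^{\lambda/(2,2)}=6\cdot12\cdot\frac{21}2\cdot\frac{15}2\cdot6=34020$,
and \eqref{eq:two} gives
$H_\lambda\ff^{\lambda/(2,1)}=27\,(14\cdot12+\frac{140}3)=5796$.

For the outer shape of Kim and Yoo, the determinants $K_{\mu\nu}$ are evaluated in
Section~\ref{sec:dents}. Let $(v)_\sigma=\prod_{(i,j)\in\sigma}(v+j-i)$, and let
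$\dim_A(\sigma,\tau)$ be the dimension of the irreducible $GL_A$-module with
highest weight $(\sigma_1,\dots,\sigma_a,-\tau_c,\dots,-\tau_1)$.

\begin{thm}\label{thm:dents}
Let $a,c\ge1$ and $\lambda=((n+b+c)^{n+a},(n+c)^d)$, and let $\mu\subseteq\lambda$
be given by \eqref{eq:mu}. Then $\ff^{\lm}$ equals the product \eqref{eq:KO}
multiplied by
\[
(a)_\alpha(c)_\beta\sum_{\sigma\subseteq\alpha,\ \tau\subseteq\beta}
(-1)^{|\alpha/\sigma|}s_{\alpha/\sigma}(1^d)\,s_{\beta'/\tau'}(1^d)\,
\frac{(n+A)_\sigma(n+B)_{\sigma'}(n+A+B)_\tau(n)_{\tau'}}
{H_\sigma^2H_\tau^2\dim_A(\sigma,\tau)}.
\]
\end{thm}

Thus the denominator $A^2-1$ in Theorem~\ref{thm:KY} is the dimension of
$\mathfrak{sl}_A$. In Section~\ref{sec:converse} we show that the conic condition
cannot be relaxed: it is forced as soon as \eqref{eq:product} holds for $\lambda$
and for the partitions obtained from $\lambda$ by deleting initial rows and
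columns.

Kim and Yoo \cite[Theorem~4.1]{KY} also proved a product formula, conjectured in
\cite{MPP3}, for a shifted shape with a staircase removed, when the parts of the
outer shape form an arithmetic progression. These shapes are the case $t=2$ of the
next theorem, which is proved in Section~\ref{sec:shifted}.

\begin{thm}\label{thm:shifted}
Let $\lambda$ be a strict partition with $p=n+a$ parts such that
$\lambda_{i-1}+\lambda_{i+1}=t\lambda_i$ for $1<i<p$, and put
$\lambda_{i+1/2}=(\lambda_i+\lambda_{i+1})/[2]$. For $\delta=(a,a-1,\dots,1)$, the
number of standard Young tableaux of the shifted skew shape $\lambda/\delta$ is
\[
g^{\lambda/\delta}=\frac{|\lambda/\delta|!}{\lambda_1!\cdots\lambda_p!}
\prod_{1\le i<j\le p}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}
\prod_{1\le i\le j\le a}\frac{[n+i+j-1]}{[2j-2i+1]}\,\lambda_{(n+i+j)/2}.
\]
\end{thm}

The proof of Theorem~\ref{thm:KY} in \cite{KY} goes through a $q$-integral for
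reverse plane partitions, of which only the limit $q\to1$ is evaluated. In
Section~\ref{sec:trace} we obtain a $q$-analog by using semistandard tableaux
instead. Their entries are nonnegative integers, $|T|$ is the sum of all entries,
and $\tr(T)$ is the sum of the entries on the diagonal $j-i=r-p$. Let
\[
G_{\lm}=\sum_{T\in\SSYT(\lm)}\xi^{\tr(T)}q^{|T|}.
\]
For $\lambda=\LL(p,r,b,d,m)$ and $\alpha=\beta=\emptyset$, and in particular for
$\mu=\emptyset$, this series is the product given in \cite[Theorem~1.6]{KY}. We
determine it for every $\mu$.

\begin{thm}\label{thm:trace}
Let $\lambda=\LL(p,r,b,d,m)$. Let $w_k=-q^{mk-d}$, and let $z_k=-q^k$ for $k\le0$
and $z_k=-\xi q^k$ for $k\ge1$. For every $\mu\subseteq\lambda$, written as in
\eqref{eq:mu},
\begin{multline*}
G_{\lm}=G_\lambda\prod_{(i,j)\in\mu}\frac{-1}{z_{j-i+p-r}}\\
\times\sum_{(c^a)\subseteq\nu\subseteq\mu}K_{\mu\nu}(z,w)\,
s_\nu(1,q^m,\dots,q^{m(p-1)})
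\prod_{(i,j)\in\nu}\bigl(q^{m(j-i+1-r)-d}-\xi q^{b+1}\bigr).
\end{multline*}
\end{thm}

The proof of Theorem~\ref{thm:main} combines two tools, both known in other forms.
Proposition~\ref{prop:expand} is a version of the skew dimension formula
\cite[Theorem~8.1]{OO} together with the change of parameters formula of
Olshanski, Regev and Vershik \cite[Theorem~7.3]{ORV}. Proposition~\ref{prop:hc} is
a form of the Schur case of the evaluation formula for $BC_n$ interpolation
polynomials \cite{Rains}, and of a determinant of Warnaar \cite{Warnaar}. For a
rectangle it amounts to the $q$-Racah version of MacMahon's formula due to
Borodin, Gorin and Rains \cite{BGR}. The link between that formula and
hook-weighted tilings, noticed by Rains, is discussed in the last section of
\cite{MPP3}. The step taken here is to choose the new parameters by continuing the
boundary of $\lambda$ along its conic. This turns every Schur function in the
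expansion into a product. We include proofs of both tools.

\section{Preliminaries}\label{sec:prelim}

We follow \cite[Chapter~7]{EC2} for partitions, tableaux and Schur functions. For
distinct $x_1,\dots,x_p$ and $\ell(\nu)\le p$, the \emph{factorial Schur function} is
\[
s_\nu(x|y)=\frac{\det\bigl((x_i|y)^{\nu_j+p-j}\bigr)_{i,j=1}^p}
{\det\bigl((x_i|y)^{p-j}\bigr)_{i,j=1}^p}.
\]
The denominator equals $\prod_{i<j}(x_i-x_j)$. We set $s_\nu(x|y)=0$ if
$\ell(\nu)>p$. For $\ell(\nu)\le p$, the hook-content formula
\cite[Section~7.21]{EC2} reads
\begin{equation}\label{eq:hc}
s_\nu(\theta^{p-1},\theta^{p-3},\dots,\theta^{1-p})
=\prod_{1\le i<j\le p}\frac{[\nu_i-\nu_j+j-i]}{[j-i]}
=\prod_{(i,j)\in\nu}\frac{[p+j-i]}{[h_\nu(i,j)]}.
\end{equation}

Let $\mathcal S$ be the space of sequences $(U_k)_{k\in\mathbb Z}$ spanned by
$\theta^k$ and $\theta^{-k}$, or by $1$ and $k$ if $\theta=1$. Checking on this
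basis, we see that
\begin{equation}\label{eq:sum}
U_e+U_{e+2}+\dots+U_{e+2l-2}=[l]\,U_{e+l-1}\qquad(U\in\mathcal S).
\end{equation}

\begin{lem}\label{lem:UV}
For a conic pair $(x,y)$ there are $U,V\in\mathcal S$ with
$x_i-y_j=U_{i+j}V_{i-j}$ for all $i,j$. Moreover, $E_k=U_{p+1+k}V_{-k}$.
\end{lem}

\begin{proof}
First let $\theta\ne1$, so that $t\neq\pm2$. With $g=\gamma/(2-t)$ we can write
\[
x_i=g+g_1\theta^{2i}+g_2\theta^{-2i},\qquad y_j=g+g_3\theta^{2j}+g_4\theta^{-2j}.
\]
Then $Q(x_1,x_2)=Q(g,g)+(4-t^2)g_1g_2$, and similarly for $y$. Hence
$g_1g_2=g_3g_4$, and there is a factorization
\[
\begin{pmatrix}g_1&-g_3\\-g_4&g_2\end{pmatrix}
=\begin{pmatrix}u_1\\u_2\end{pmatrix}\begin{pmatrix}v_1&v_2\end{pmatrix}.
\]
Take $U_k=u_1\theta^k+u_2\theta^{-k}$ and $V_k=v_1\theta^k+v_2\theta^{-k}$.

If $\theta=1$ and $\gamma\ne0$, write $x_i=\frac\gamma2(i+g_1)^2+g_2$ and
$y_j=\frac\gamma2(j+g_3)^2+g_4$. Now $Q(x_1,x_2)=-\gamma^2/4-2\gamma g_2$, so
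$g_2=g_4$ and $x_i-y_j=\frac\gamma2(i+j+g_1+g_3)(i-j+g_1-g_3)$. If $\theta=1$ and
$\gamma=0$, then $x$ and $y$ are arithmetic progressions with equal or opposite
differences, so $x_i-y_j$ is an affine function of $i-j$ or of $i+j$.

The formula for $E_k$ follows from \eqref{eq:sum}.
\end{proof}

\begin{prop}\label{prop:hc}
If $(x,y)$ is a conic pair and $x_1,\dots,x_p$ are distinct, then
$s_\nu(x|y)=W_\nu$ for every partition $\nu$.
\end{prop}

\begin{proof}
If $\ell(\nu)>p$, the cell $(p+1,1)$ contributes the factor $[0]=0$ to $W_\nu$.
Assume $\ell(\nu)\le p$, let $k_j=\nu_j+p-j$, and for $U,V\in\mathcal S$ let
\[
D_\nu=\det\Bigl(\prod_{l=1}^{k_j}U_{i+l}V_{i-l}\Bigr)_{i,j=1}^p.
\]
By Lemma~\ref{lem:UV} it is enough to show that
\begin{equation}\label{eq:D}
D_\nu=D_\emptyset\prod_{(i,j)\in\nu}\frac{[p+j-i]}{[h_\nu(i,j)]}U_{p+1+j-i}V_{i-j}.
\end{equation}
This is a polynomial identity on $\mathcal S\times\mathcal S$, so we may assume
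that no $U_k$ or $V_k$ vanishes. Put
\[
\varphi(k)=\prod_{l=1}^kU_{1+l}V_{p-l},\qquad
F_i(k)=\prod_{l=2}^iU_{l+k}\prod_{l=i}^{p-1}V_{l-k}.
\]
Then
\[
F_i(0)\prod_{l=1}^kU_{i+l}V_{i-l}
=\prod_{l=2}^{i+k}U_l\prod_{l=i-k}^{p-1}V_l=\varphi(k)F_i(k).
\]
As a function of $k$, each $F_i$ is a product of $p-1$ elements of $\mathcal S$.
It is therefore a linear combination of the $p$ functions $\theta^{(p+1-2l)k}$,
$1\le l\le p$, or of the functions $k^{p-l}$ if $\theta=1$. By the Vandermonde
determinant,
\[
D_\nu=\kappa\prod_{i=1}^p\varphi(k_i)\prod_{i<j}[k_i-k_j],
\]
where $\kappa$ does not depend on $\nu$. Since
$\varphi(k_i)/\varphi(p-i)=\prod_{j=1}^{\nu_i}U_{p+1+j-i}V_{i-j}$, equation
\eqref{eq:D} follows from \eqref{eq:hc}.
\end{proof}

Next we record the properties of $C_{k,l}$ and $K_{\mu\nu}$. Here $z$ and $w$ are
arbitrary sequences. Every element of $\mathbb C((u^{-1}))$ has a unique expansion
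in the $(u|w)^l$, and $\langle(u|w)^k/(u|w)^{l+1}\rangle$ is $1$ if $k=l$ and $0$
otherwise. Hence
\begin{equation}\label{eq:C}
(u|z)^k=\sum_{l\le k}C_{k,l}\,(u|w)^l.
\end{equation}
We have $C_{k,k}=1$, and $C_{k,l}=0$ if $l>k$ or if $k\ge0>l$. Comparing the second
highest coefficients in \eqref{eq:C} gives, for $k\ge1$,
\begin{equation}\label{eq:sub}
C_{k,k-1}=\sum_{e=1}^k(w_e-z_e),\qquad C_{-k,-k-1}=\sum_{e=0}^{k-1}(z_{-e}-w_{-e}).
\end{equation}

\begin{lem}\label{lem:K}
Let $\mu\subseteq\lambda$ be as in \eqref{eq:mu} and let $\ell(\nu)\le\ell(\lambda)$.
Then $K_{\mu\nu}=0$ unless $(c^a)\subseteq\nu\subseteq\mu$. In that case
$K_{\mu\nu}$ is the product of the principal minors of $(C_{\hat\mu_i,\hat\nu_j})$
on the index sets $\{1,\dots,\ell(\alpha)\}$ and $\{a+1,\dots,a+\beta_1\}$.
\end{lem}

\begin{proof}
If $\nu_k>\mu_k$, then the entries with $i\ge k\ge j$ vanish. If $a\geq1$ and
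$\nu_a<c$, then $\hat\nu_a<0\le\hat\mu_a$ and the entries with $i\le a\le j$
vanish. In both cases the determinant is zero.

Otherwise $\hat\mu_i$ and $\hat\nu_i$ are nonnegative exactly when $i\le a$, so the
matrix is block diagonal with a first block of order $a$. If
$\ell(\alpha)<i\le a$ or $i>a+\beta_1$, then $\mu_i=\nu_i$, so row $i$ has a $1$ on
the diagonal and zeros to its left. These are the last rows of the two blocks, and
they can be deleted together with the corresponding columns.
\end{proof}

Now assume that the $z_k$ are distinct. Let
$\phi(k,l)=\prod_{e=l}^{k-1}(z_k-z_e)^{-1}$ for $k\ge l$ and $\phi(k,l)=0$ for
$k<l$, and define
\[
Z_{\lm}(z)=\det\bigl(\phi(\hat\lambda_i+1,\hat\mu_j+1)\bigr)_{i,j=1}^{\ell(\lambda)}.
\]
In the next proposition $\lambda$ need not be conic.

\begin{prop}\label{prop:expand}
Let $\lambda$ have pivot $(p,r)$ and coordinates $x_i,y_j$. Put $X_i=z_{x_i}$ for
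$1\le i\le p$ and $Y_j=z_{y_j}$ for $1\le j\le r$. Choose the remaining $Y_j$,
$j\in\mathbb Z$, arbitrarily, and let $w_k=Y_{r+k}$. Then, for
$\mu\subseteq\lambda$ as in \eqref{eq:mu},
\[
Z_{\lm}(z)=Z_\lambda(z)\sum_{(c^a)\subseteq\nu\subseteq\mu}K_{\mu\nu}(z,w)\,s_\nu(X|Y).
\]
\end{prop}

\begin{proof}
For distinct numbers $X_1,\dots,X_L$, polynomials $g_1,\dots,g_L$ and
$F(u)=\prod_{i=1}^L(u-X_i)$, we have
\begin{equation}\label{eq:res}
\frac{\det(g_j(X_i))_{i,j=1}^L}{\prod_{i<j}(X_i-X_j)}
=\det\bigl(\langle u^{j-1}g_i/F\rangle\bigr)_{i,j=1}^L.
\end{equation}
Indeed, $\langle u^{j-1}g_i/F\rangle=\sum_lg_i(X_l)X_l^{j-1}/F'(X_l)$, so the two
sides agree up to a factor independent of the $g_i$. Both are $1$ for
$g_i=u^{L-i}$.

Let $L=\ell(\lambda)$, $k_0=p-r-L$ and $X_i=z_{\hat\lambda_i+1}$ for all $i\le L$.
For $k\ge k_0$ let $P_k(u)=\prod_{e=k_0+1}^k(u-z_e)$. Then
$\phi(\hat\lambda_i+1,\hat\mu_j+1)=P_{\hat\mu_j}(X_i)/P_{\hat\lambda_i}(X_i)$.
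Since $P_{\hat\mu_j}$ is monic of degree $\mu_j+L-j$, the quotient
$Z_{\lm}/Z_\lambda$ is the left side of \eqref{eq:res} with $g_j=P_{\hat\mu_j}$.

By \cite[Ch.~I, (1.7)]{Mac}, the numbers $y_1,\dots,y_r$ and $\hat\lambda_i+1$,
$p<i\le L$, are $k_0+1,\dots,-1,0$ in some order. Therefore
$P_k(u)/F(u)=(u|z)^k\Psi(u)$, where
\[
\Psi(u)=\frac{(u|Y)^r}{F_0(u)},\qquad F_0(u)=\prod_{i=1}^p(u-X_i),
\]
and \eqref{eq:res} becomes
\[
Z_{\lm}/Z_\lambda=\det\bigl(\langle u^{j-1}(u|z)^{\hat\mu_i}\Psi\rangle\bigr)_{i,j=1}^L.
\]
Substitute \eqref{eq:C}. The terms with $l<k_0$ have degree at most $-2$ in $u$ and
contribute nothing. Since $(u|w)^l(u|Y)^r=(u|Y)^{r+l}$, the Cauchy--Binet formula
gives
\[
Z_{\lm}/Z_\lambda=\sum_{\ell(\nu)\le L}K_{\mu\nu}\,
\det\bigl(\langle u^{j-1}(u|Y)^{\nu_i+p-i}/F_0\rangle\bigr)_{i,j=1}^L.
\]

For $j>p$, column operations let us replace $u^{j-1}$ in the last determinant by
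$F_0/(u|Y)^{p-j+1}$, which is a monic polynomial of degree $j-1$. The $(i,j)$ entry
then becomes $1$ if $\nu_i-i=-j$, and $0$ otherwise. If $\ell(\nu)>p$, column
$\ell(\nu)$ is zero. If $\ell(\nu)\le p$, column $j$ is the $j$th unit vector for
each $j>p$, and the remaining determinant of order $p$ is $s_\nu(X|Y)$ by
\eqref{eq:res}. Finally, Lemma~\ref{lem:K} gives the stated range of summation.
\end{proof}

\section{Number of standard Young tableaux of conic skew shape}\label{sec:main}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:closed}.
The first of them asserts that $H_\lambda\ff^{\lm}=\sum_\nu K_{\mu\nu}W_\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $z_k=k$ we have $\phi(k,l)=1/(k-l)!$. Aitken's formula
\cite[Corollary~7.16.3]{EC2},
\[
\ff^{\lm}=\det\left(\frac1{(\lambda_i-\mu_j-i+j)!}\right)_{i,j=1}^{\ell(\lambda)},
\]
then says that $Z_{\lm}(z)=\ff^{\lm}$. In particular $Z_\lambda(z)=1/H_\lambda$. In
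Proposition~\ref{prop:expand} we have $X_i=x_i$, and we choose $Y_j=y_j$ for all
$j\in\mathbb Z$. Then $s_\nu(X|Y)=W_\nu$ by Proposition~\ref{prop:hc}, which proves
the formula. The partitions $\nu$ in the sum are obtained from \eqref{eq:mu} by
replacing $\alpha,\beta$ with $\sigma\subseteq\alpha$, $\tau\subseteq\beta$. The
statement about $K_{\mu\nu}$ is Lemma~\ref{lem:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We compute with an arbitrary conic pair. By Lemma~\ref{lem:UV}, the numerator of
$W_{(c^a)}$ is the product of $[p+j-i]U_{p+1+j-i}V_{i-j}$ over the cells of
$(c^a)$. Replacing $i$ by $a+1-i$ in the first two factors turns them into
$[n+i+j-1]U_{n+i+j}$. The hook lengths of $(c^a)$ are the numbers $i+j-1$, and
\eqref{eq:sum} gives $[n+1]U_{n+i+j}V_{i-j}=\sum_{k=0}^n(x_{i+k}-y_{j+k})$. Thus
\begin{equation}\label{eq:Wrect}
W_{(c^a)}=\prod_{i=1}^a\prod_{j=1}^c
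\left(\frac{[n+i+j-1]}{[i+j-1][n+1]}\sum_{k=0}^n(x_{i+k}-y_{j+k})\right).
\end{equation}
For $\mu=(c^a)$ the sum in Theorem~\ref{thm:main} is the single term $W_{(c^a)}$,
and \eqref{eq:product} follows.

Now let $\mu=(c+1,c^{a-1},1)$. Adding the cell $(1,c+1)$ to $(c^a)$ multiplies the
product $\prod[h(i,j)]$ by $[A]/[a]$. Adding $(a+1,1)$ multiplies it by $[A]/[c]$,
and adding both multiplies it by $[A-1][A+1]/([a][c])$. The two cells contribute
$[n+A]E_c$ and $[n]E_{-a}$ to the numerator of $W_\nu$. Hence
\[
W_{(c+1,c^{a-1})}=R_1W_{(c^a)},\qquad W_{(c^a,1)}=R_2W_{(c^a)},\qquad
W_\mu=\frac{[A]^2R_1R_2}{[A-1][A+1]}W_{(c^a)}.
\]
We have $\hat\mu_1=a$ and $\hat\mu_{a+1}=-c$. Put $K_1=C_{a,a-1}$ and
$K_2=C_{-c,-c-1}$. By Lemma~\ref{lem:K}, the coefficients $K_{\mu\nu}$ of these
three partitions are $K_2$, $K_1$ and $1$, and that of $(c^a)$ is $K_1K_2$. Using
$[A]^2=[A-1][A+1]+1$, we obtain, for any $z$ and $w$,
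\begin{equation}\label{eq:four}
\sum_{(c^a)\subseteq\nu\subseteq\mu}K_{\mu\nu}W_\nu
=W_{(c^a)}\left((R_1+K_1)(R_2+K_2)+\frac{R_1R_2}{[A-1][A+1]}\right).
\end{equation}
For $z_k=k$ and $w_k=y_{r+k}$, equation \eqref{eq:sub} gives the stated values of
$K_1$ and $K_2$.
\end{proof}

In the linear case \eqref{eq:linear} we have
\begin{equation}\label{eq:Elinear}
E_k=B+1+m(r-1-k),\qquad y_{r+k}=mk-d,
\end{equation}
and so Theorem~\ref{thm:KY} extends to all slopes as follows.

\begin{cor}
For $\lambda=\LL(n+a,n+c,b,d,m)$, formula \eqref{eq:two} holds with $[k]=k$ and
\begin{align*}
R_1&=\frac{a(n+A)}A\bigl(B+1+m(n-1)\bigr),&K_1&=(m-1)\binom{a+1}2-ad,\\
R_2&=\frac{cn}A\bigl(B+1+m(n+A-1)\bigr),&K_2&=(m-1)\binom c2+cd.
\end{align*}
\end{cor}

For $m=1$ we get $R_1=a(N+AB)/A$ and $R_2=cN/A$. The last factor in \eqref{eq:two}
is then
\[
ac\left(\Bigl(\frac NA+b\Bigr)\Bigl(\frac NA+d\Bigr)+\frac{N(N+AB)}{A^2(A^2-1)}\right)
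=ac\left(bd+\frac{N(N+AB)}{A^2-1}\right),
\]
in agreement with Theorem~\ref{thm:KY}.

\section{Outer shapes with two part sizes}\label{sec:dents}

We now take $\lambda=((n+b+c)^{n+a},(n+c)^d)$ and evaluate each term of
Theorem~\ref{thm:main}. Here $\theta=1$, and \eqref{eq:Elinear} gives $E_k=B+r-k$
and $w_k=k-d$.

\begin{proof}[Proof of Theorem~\ref{thm:dents}]
Let $\nu$ be the partition \eqref{eq:mu} with $\sigma,\tau$ in place of
$\alpha,\beta$. A cell $(i,j)$ of $\alpha$ corresponds to the cell $(i,c+j)$ of
$\mu$, and a cell $(i,j)$ of $\beta$ corresponds to the cell $(a+j,i)$.

We first find $K_{\mu\nu}$. The operator $\partial F(u)=F(u+1)-F(u)$ lowers degrees
in $\mathbb C((u^{-1}))$, and $\partial(u|w)^k=k(u|w)^{k-1}$ for all
$k\in\mathbb Z$. Since $(u|z)^k=(u-d\,|w)^k=(1+\partial)^{-d}(u|w)^k$, we get
\[
C_{k,l}=s_{(k-l)}(1^d)\prod_{e=l+1}^k(-e)\qquad(l\le k).
\]
If $-e$ is replaced by $\varepsilon-e$ with $\varepsilon\notin\mathbb Z$, the
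product is a function of $k$ divided by the same function of $l$, so it can be
taken out of the rows and columns of the determinant. What remains is a
Jacobi--Trudi determinant. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:Kdent}
K_{\mu\nu}=s_{\mu/\nu}(1^d)\prod_{(i,j)\in\mu/\nu}(c-a+i-j)
=(-1)^{|\alpha/\sigma|}\frac{(a)_\alpha(c)_\beta}{(a)_\sigma(c)_\tau}\,
s_{\alpha/\sigma}(1^d)\,s_{\beta'/\tau'}(1^d).
\end{equation}

Next, \eqref{eq:W} gives
\begin{equation}\label{eq:Wdent}
W_\nu=W_{(c^a)}\frac{H_{(c^a)}}{H_\nu}(n+A)_\sigma(n+B)_{\sigma'}(n)_{\tau'}(n+A+B)_\tau.
\end{equation}
The cells of $\nu$ outside $(c^a)$ contribute $H_\sigma H_\tau$ to $H_\nu$, so
\begin{equation}\label{eq:Hdent}
\frac{H_\nu}{H_{(c^a)}}
=H_\sigma H_\tau\prod_{i=1}^a\prod_{j=1}^c\frac{\sigma_i+\tau_j+A+1-i-j}{A+1-i-j}
=H_\sigma H_\tau\frac{\dim_A(\sigma,\tau)}{s_\sigma(1^a)s_\tau(1^c)},
\end{equation}
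where the second equality is Weyl's dimension formula. We have
$s_\sigma(1^a)=(a)_\sigma/H_\sigma$, $s_\tau(1^c)=(c)_\tau/H_\tau$ and
$W_{(c^a)}/H_\lambda=\ff^{\lambda/(c^a)}$. Substituting
\eqref{eq:Kdent}--\eqref{eq:Hdent} into Theorem~\ref{thm:main} gives the result.
\end{proof}

\section{A characterization of conic partitions}\label{sec:converse}

The product formula \eqref{eq:product} has a converse. Let $\lambda^{(k,l)}$ be the
partition obtained from $\lambda$ by deleting the first $k<p$ rows and the first
$l<r$ columns. It has pivot $(p-k,r-l)$ and coordinates $x_{k+1},\dots,x_p$ and
$y_{l+1},\dots,y_r$. Recall that $\theta$ is fixed.

\begin{thm}
Let $\lambda$ have pivot $(p,r)$ with $p,r\ge2$. Then $\lambda$ is conic if and only
if \eqref{eq:product}, with $n=1$, holds for every $\lambda^{(k,l)}$ with
$0\le k\le p-2$ and $0\le l\le r-2$.
\end{thm}

\begin{proof}
A conic pair remains conic when the indices of either sequence are shifted, so one
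direction follows from Theorem~\ref{thm:closed}.

For the other, note that $x_{p-1}+x_p\ne y_{r-1}+y_r$. Hence there is a $\gamma$
with $Q(x_{p-1},x_p)=Q(y_{r-1},y_r)$, and \eqref{eq:rec} produces a conic pair
$(\tilde x,\tilde y)$ which agrees with the coordinates of $\lambda$ in these four
places. We prove that $y_j=\tilde y_j$ by descending induction on $j$. After
deleting rows and columns we may assume that $p=2$, that $r=c+1\ge3$, and that
$y_j=\tilde y_j$ for $2\le j\le r$.

By Aitken's formula and Proposition~\ref{prop:expand},
$H_\lambda\ff^{\lambda/(c)}=s_{(c)}(x|y)$. With $D_j=x_1+x_2-y_j-y_{j+1}>0$, the
hypothesis therefore says that
\[
\frac{(x_1|y)^{c+1}-(x_2|y)^{c+1}}{x_1-x_2}-\frac{[c+1]}{[2]^c}D_1\cdots D_c=0.
\]
The left side is an affine function of $y_1$. It vanishes at $\tilde y_1$ by
Proposition~\ref{prop:hc} and \eqref{eq:Wrect}. In the first term, the coefficient
of $-y_1$ is $s_{(c-1)}(x|y_2,y_3,\dots)$, which equals $[c][2]^{1-c}D_2\cdots D_c$
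for the same reason. Since $[2][c]-[c+1]=[c-1]$, the total coefficient of $-y_1$ is
$[c-1][2]^{-c}D_2\cdots D_c\ne0$. Thus $y_1=\tilde y_1$.

Transposing $\lambda$ replaces $(x,y)$ by $(1-y,1-x)$ and preserves
\eqref{eq:product}. The pair $(1-\tilde y,1-\tilde x)$ is conic, with $2-t-\gamma$
in place of $\gamma$. The same argument therefore gives $x_i=\tilde x_i$ for
$1\le i\le p$.
\end{proof}

\section{Standard Young tableaux of shifted skew shape}\label{sec:shifted}

We turn to Theorem~\ref{thm:shifted}. Let $\mu\subseteq\lambda$ be strict
partitions with $a$ and $p$ parts. Ivanov \cite[Theorem~1.6]{Ivanov} proved that
\begin{equation}\label{eq:Ivanov}
g^{\lm}=\frac{|\lm|!}{\lambda_1!\cdots\lambda_p!}
\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\cdot P^*_\mu(\lambda_1,\dots,\lambda_p),
\end{equation}
where, with $u^{\underline k}=u(u-1)\cdots(u-k+1)$,
\[
P^*_\mu(u_1,\dots,u_p)=\frac1{(p-a)!}\sum_{\pi\in S_p}\pi\Biggl(\prod_{i=1}^a
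\Bigl(u_i^{\underline{\mu_i}}\prod_{j=i+1}^p\frac{u_i+u_j}{u_i-u_j}\Bigr)\Biggr).
\]
The same expression with ordinary powers is the Schur $P$-function $P_\mu$.

The product of the fractions is antisymmetric in $u_1,\dots,u_a$, so we may replace
$\prod_iu_i^{\underline{\mu_i}}$ by $\det(u_i^{\underline{\mu_j}})_{i,j=1}^a/a!$.
For $\mu=\delta$, column operations turn this determinant into
$\det(u_i^{\delta_j})$. Thus $P^*_\delta=P_\delta$, and $P_\delta=s_\delta$ by
\cite[Ch.~III, \S8, Example~3]{Mac}. In view of \eqref{eq:Ivanov},
Theorem~\ref{thm:shifted} follows from the next statement, which we prove by
identification of factors \cite[Section~2.4]{Kratt}.

\begin{thm}
Let $\lambda_1,\dots,\lambda_p$, where $p=n+a$, be complex numbers with
$\lambda_{i-1}+\lambda_{i+1}=t\lambda_i$ for $1<i<p$, and put
$\lambda_{i+1/2}=(\lambda_i+\lambda_{i+1})/[2]$. Then
\begin{equation}\label{eq:stair}
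s_\delta(\lambda_1,\dots,\lambda_p)
=\prod_{1\le i\le j\le a}\frac{[n+i+j-1]}{[2j-2i+1]}\,\lambda_{(n+i+j)/2}.
\end{equation}
\end{thm}

\begin{proof}
For fixed initial values of the recurrence, both sides are continuous at
$\theta=1$, so we may assume $\theta\ne1$. Then
$\lambda_k=g_1\theta^{2k}+g_2\theta^{-2k}$ for all $k\in\frac12\mathbb Z$ with
$1\le k\le p$. Regard $g_1$ and $g_2$ as variables. Since $\theta$ is not a root of
unity, no two of the linear forms $\lambda_k$ are proportional. The dual
Jacobi--Trudi identity, with the order of the rows and columns reversed, gives
\[
s_\delta=\det(e_{2i-j})_{i,j=1}^a,\qquad \sum_le_lu^l=\prod_{i=1}^p(1+\lambda_iu).
\]

Let $\lambda_k$ be one of the factors in \eqref{eq:stair} and put
$\kappa=|p+1-2k|$. Its multiplicity is the number of pairs $1\le i\le j\le a$ with
$n+i+j=2k$, which is $\lceil(a-\kappa)/2\rceil$. Suppose that $\lambda_k=0$. Then
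$\lambda_{k+l}=-\lambda_{k-l}$, so all but $\kappa$ of the numbers
$\lambda_1,\dots,\lambda_p$ are zero or fall into pairs with sum zero. Hence
\[
\sum_le_lu^l=\Bigl(\sum_{l\ge0}\eta_lu^{2l}\Bigr)\Bigl(\sum_{l=0}^\kappa e'_lu^l\Bigr)
\]
for some $\eta_l$ and $e'_l$. Setting $e'_l=0$ outside $0\le l\le\kappa$, we get
$e_{2i-j}=\sum_{l=1}^i\eta_{i-l}e'_{2l-j}$. Row $l$ of the matrix
$(e'_{2l-j})_{l,j=1}^a$ is zero whenever $2l-a>\kappa$, and there are
$\lceil(a-\kappa)/2\rceil$ such rows. So $(e_{2i-j})$ has corank at least
$\lceil(a-\kappa)/2\rceil$ on the line $\lambda_k=0$, and this power of $\lambda_k$
divides its determinant.

Both sides of \eqref{eq:stair} are homogeneous of degree $|\delta|$ in $g_1,g_2$,
so they agree up to a constant factor. Take $g_1=\theta^{-p-1}$ and $g_2=0$. Then
$\prod_{i\le j}\lambda_{(n+i+j)/2}=\prod_{i\le j}\theta^{i+j-a-1}=1$, and the left
side is given by \eqref{eq:hc}. The cells of $\delta$ are $(a+1-j,i)$ for
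$1\le i\le j\le a$. Such a cell has hook length $2j-2i+1$, and its content plus $p$
is $n+i+j-1$. The constant factor is therefore $1$.
\end{proof}

\section{Trace generating function for an arbitrary inner shape}\label{sec:trace}

Finally we prove Theorem~\ref{thm:trace}. The point is that exponentiating the
linear coordinates \eqref{eq:linear} gives another conic pair.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
It suffices to consider real $q$ and $\xi$ in $(0,1)$. Then all series converge and
the $z_k$ are distinct. Give the cell $(i,j)$ the label $e=j-i+p-r$. An entry $v$ in
a cell with label $e$ contributes the factor $(z_{e+1}/z_e)^v$ to
$\xi^{\tr(T)}q^{|T|}$. Consider a single row with labels $l,l+1,\dots,k-1$. Summing
over its first entry and the differences of consecutive entries, we find that its
generating function is
\[
\prod_{e=l}^{k-1}\frac1{1-z_k/z_e}=\phi(k,l)\prod_{e=l}^{k-1}(-z_e).
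\]
In the lattice path proof of the Jacobi--Trudi identity
\cite[Theorem~7.16.1]{EC2}, the position of a step determines the label and the
entry of the corresponding cell. That proof therefore applies to our weights. After
taking the products of the $-z_e$ out of the determinant, it gives
\[
G_{\lm}=Z_{\lm}(z)\prod_{(i,j)\in\lm}(-z_{j-i+p-r}).
\]

In Proposition~\ref{prop:expand} we now have
\[
X_i=-\xi q^{b+1+m(p-i)},\qquad Y_j=-q^{-d-m(r-j)},
\]
and we use these formulas for all integers $i$ and $j$, so that $w_k=Y_{r+k}$. This
is a conic pair with $\theta=q^{m/2}$ and $\gamma=0$, because
$Q(X_1,X_2)=Q(Y_1,Y_2)=0$. For this pair,
\begin{equation}\label{eq:Eq}
E_k=\theta^{p-1}\bigl(q^{m(k+1-r)-d}-\xi q^{b+1}\bigr).
\end{equation}
By Proposition~\ref{prop:hc} and \eqref{eq:hc},
\[
s_\nu(X|Y)=W_\nu=s_\nu(1,q^m,\dots,q^{m(p-1)})
\prod_{(i,j)\in\nu}\bigl(q^{m(j-i+1-r)-d}-\xi q^{b+1}\bigr),
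\]
and the theorem follows from Proposition~\ref{prop:expand}.
\end{proof}

The case $\alpha=\beta=(1)$ is a $q$-analog of Theorem~\ref{thm:KY}, valid for every
slope $m$ and refined by the trace. Write $\{k\}=(1-q^{mk})/(1-q^m)$.

\begin{cor}
Let $a,c\geq1$, $\lambda=\LL(n+a,n+c,b,d,m)$ and
$\mu=(c+1,c^{a-1},1)\subseteq\lambda$. Then
\[
G_{\lm}=\frac{q^{c-a}}\xi\,G_{\lambda/(c^a)}
\left((R_1+K_1)(R_2+K_2)+\frac{q^{m(A-1)}R_1R_2}{\{A-1\}\{A+1\}}\right),
\]
where
\begin{align*}
R_1&=\frac{\{a\}\{n+A\}}{\{A\}}\bigl(q^{m(1-n)-d}-\xi q^{b+1}\bigr),&
K_1&=\sum_{k=1}^a\bigl(\xi q^k-q^{mk-d}\bigr),\\
R_2&=q^{ma}\frac{\{c\}\{n\}}{\{A\}}\bigl(q^{m(1-n-A)-d}-\xi q^{b+1}\bigr),&
K_2&=\sum_{k=0}^{c-1}\bigl(q^{-mk-d}-q^{-k}\bigr).
\end{align*}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:trace} to $\mu$ and to $(c^a)$, and use \eqref{eq:four}. The
two cells of $\mu/(c^a)$ have labels $a$ and $-c$, which accounts for the factor
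$1/(z_az_{-c})=q^{c-a}/\xi$. The values of $R_1$ and $R_2$ come from \eqref{eq:R},
\eqref{eq:Eq} and $[k]=\theta^{1-k}\{k\}$. Those of $K_1$ and $K_2$ come from
\eqref{eq:sub}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR} A. Borodin, V. Gorin and E. M. Rains,
\emph{$q$-Distributions on boxed plane partitions},
Selecta Math. (N.S.) 16 (2010), 731--789.

\bibitem{DeWitt} E. A. DeWitt,
\emph{Identities relating Schur $s$-functions and $Q$-functions},
Ph.D. thesis, University of Michigan, 2012.

\bibitem{FRT} J. S. Frame, G. de B. Robinson and R. M. Thrall,
\emph{The hook graphs of the symmetric group},
Canad. J. Math. 6 (1954), 316--324.

\bibitem{Ivanov} V. N. Ivanov,
\emph{The dimension of skew shifted Young diagrams, and projective characters of
the infinite symmetric group},
J. Math. Sci. (New York) 96 (1999), 3517--3530; arXiv:math/0303169.

\bibitem{KO} J. S. Kim and S. Oh,
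\emph{The Selberg integral and Young books},
J. Combin. Theory Ser. A 145 (2017), 1--24.

\bibitem{KY} J. S. Kim and M. Yoo,
\emph{Product formulas for certain skew tableaux},
European J. Combin. 84 (2020). Theorem numbers refer to arXiv:1806.01525.

\bibitem{Kratt} C. Krattenthaler,
\emph{Advanced determinant calculus},
S\'em. Lothar. Combin. 42 (1999), Article B42q.

\bibitem{KS} C. Krattenthaler and M. J. Schlosser,
\emph{The major index generating function of standard Young tableaux of shapes of
the form ``staircase minus rectangle''}, arXiv:1402.4538.

\bibitem{Mac} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Magnus} A. P. Magnus,
\emph{Associated Askey--Wilson polynomials as Laguerre--Hahn orthogonal polynomials},
Lecture Notes in Math. 1329, Springer, 1988, 261--278.

\bibitem{MPP3} A. H. Morales, I. Pak and G. Panova,
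\emph{Hook formulas for skew shapes III. Multivariate and product formulas},
Algebr. Comb. 2 (2019), 815--861.

\bibitem{Naruse} H. Naruse,
\emph{Schubert calculus and hook formula},
talk at the 73rd S\'eminaire Lotharingien de Combinatoire, Strobl, 2014.

\bibitem{OO} A. Okounkov and G. Olshanski,
\emph{Shifted Schur functions},
St. Petersburg Math. J. 9 (1998), 239--300.

\bibitem{ORV} G. Olshanski, A. Regev and A. Vershik,
\emph{Frobenius--Schur functions}, with an appendix by V. Ivanov,
arXiv:math/0110077.

\bibitem{Rains} E. M. Rains,
\emph{$BC_n$-symmetric polynomials},
Transform. Groups 10 (2005), 63--132.

\bibitem{EC2} R. P. Stanley,
\emph{Enumerative combinatorics}, Vol. 2, Cambridge University Press, 1999.

\bibitem{Warnaar} S. O. Warnaar,
\emph{Summation and transformation formulas for elliptic hypergeometric series},
Constr. Approx. 18 (2002), 479--502.

\end{thebibliography}

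\end{document}
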